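\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}

\begin{document}

\title{A direct proof of logarithmic concavity for morphisms of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eur and Huh proved that the homogeneous multivariate Tutte polynomial of a flag matroid is Lorentzian when its parameters lie in $(0,1]$. We prove their theorem directly from the definition, by giving a formula for strictly Lorentzian polynomials that converge to it. A random partition of the ground set shows that each relevant Hessian is a square minus a positive definite form. The argument uses no induction and no result from the theory of Lorentzian polynomials.
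\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} $\M$ on a finite set $E$ is given by a function $\rk_\M:2^E\to\mathbb{N}$ that is monotone, submodular, and bounded above by cardinality. A set is \emph{independent} when its rank equals its size, and \emph{spanning} when its rank equals that of $E$. Our reference for matroids is \cite{Oxl11}.

\begin{definition}
Given matroids $\M$ on $E$ and $\N$ on $F$, a map $f:E\to F$ is a \emph{morphism} $\M\to\N$ if
\[
\rk_\N(f(S_2))-\rk_\N(f(S_1))\le \rk_\M(S_2)-\rk_\M(S_1)\quad\text{whenever $S_1\subseteq S_2\subseteq E$.}
\]
The \emph{bases} of $f$ are the independent sets of $\M$ whose images span $\N$.
\end{definition}

Fix a morphism $f:\M\to\N$ with $E=[n]$, let $\mathscr{B}(f)$ be its set of bases, and abbreviate $\prod_{i\in S}w_i$ to $w^S$. The following two results are due to Eur and Huh \cite{EH20}.

\begin{theorem}[Continuous]\label{Continuous}
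The polynomial $\sum_{S\in\mathscr{B}(f)}w^S$ is zero or log-concave on $\mathbb{R}^n_{>0}$, and so is each of its iterated partial derivatives.
\end{theorem}

\begin{theorem}[Discrete]\label{Discrete}
If $f$ has $\mathrm{b}_k$ bases of size $k$, then
\[
\frac{\mathrm{b}_k^2}{\binom nk^2}\ge\frac{\mathrm{b}_{k-1}}{\binom n{k-1}}\,\frac{\mathrm{b}_{k+1}}{\binom n{k+1}}\quad\text{for $0<k<n$.}
\]
\end{theorem}

When $\N$ has rank zero, Theorem \ref{Discrete} is the strongest of Mason's conjectures \cite{Mas72}, settled in \cite{ALOV24,BH20}. Chan and Pak reproved and refined Theorem \ref{Discrete} using combinatorial atlases \cite{CP24}.

Both theorems come from a property of the \emph{homogeneous multivariate Tutte polynomial}
\[
\Z_{p,q,f}\coloneqq\sum_{S\subseteq[n]}p^{-\rk_\M(S)}q^{-\rk_\N(f(S))}\,w_0^{n-|S|}w^S .
\]

\begin{theorem}\label{TheoremLorentzian}
If $p$ and $q$ lie in $(0,1]$, then $\Z_{p,q,f}$ is Lorentzian.
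\end{theorem}

The main result of \cite{EH20} is the extension of Theorem \ref{TheoremLorentzian} to flag matroids of any length, stated below as Theorem \ref{MainTheorem}. We give a simpler proof of that result.

A Lorentzian polynomial is by definition a limit of strictly Lorentzian ones. The earlier proofs that we know obtain such a limit from a general criterion of Br\"and\'en and Huh \cite[Theorem 2.25]{BH20}, which rests on a Nuij-type homotopy. They then verify the criterion by induction on $n$, starting from a quadratic inequality. Eur and Huh prove this inequality by a further double induction with five cases \cite[Lemma 4.5]{EH20}. Ardila-Mantilla, Cristancho, Denham, Eur, Huh, and Wang, who extended the theorem to $\M^\natural$-concave functions, prove it by row and column operations in an induction over ultrametric trees \cite[Proposition 2.2]{ACD26}.

The proof given here needs neither the criterion nor these inductions. Formula \eqref{Deformation} gives the approximating polynomials, and the identity \eqref{Squares} determines the signatures of all their quadratic derivatives. The only combinatorial input is that, for any choice of constituents of a flag matroid, being parallel in at least one of them is a transitive relation.

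Three ingredients have precedents. For the independent sets of one matroid, the Hessian is written as a square minus a sum of squares over parallel classes in \cite[Lemma 4.2]{ALOV24}. Our random choice of constituents develops the observation, made in the proof of \cite[Lemma 4.5]{EH20}, that a parameter may be assumed to be $0$ or $1$. Weights $t^{\nu(\alpha)}$ with $\nu$ discretely convex appear in \cite[Theorem 3.14]{BH20}.

Section \ref{SectionFlag} proves the transitivity, and Section \ref{SectionPartition} turns it into a random partition. Section \ref{SectionLorentzian} proves the main theorem and derives the three theorems above, again without quoting any result on Lorentzian polynomials. Section \ref{SectionProblems} discusses how far the argument extends.

\section{Quotients and flag matroids}\label{SectionFlag}

\subsection{}

A matroid $\N$ is a \emph{quotient} of a matroid $\M$ on the same set if the identity map is a morphism $\M\to\N$.

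\begin{definition}
A \emph{flag matroid} on $[n]$ is a tuple $\mathscr{M}=(\M_1,\ldots,\M_\ell)$ of matroids on $[n]$, its \emph{constituents}, each of which is a quotient of the next.
\end{definition}

Thus, writing $\rk_a$ for the rank function of $\M_a$, we have
\begin{equation}\label{Quotient}
0\le\rk_a(S_2)-\rk_a(S_1)\le\rk_b(S_2)-\rk_b(S_1)\quad\text{for $a\le b$ and $S_1\subseteq S_2$.}
\end{equation}
For a morphism $f:\M\to\N$, the function $S\mapsto\rk_\N(f(S))$ is monotone, submodular, and bounded by cardinality. It therefore defines a matroid $f^{-1}(\N)$, and $(f^{-1}(\N),\M)$ is a flag matroid.

\subsection{}

Let $S\subseteq[n]$. Distinct elements $i,j\notin S$ are \emph{parallel} in the contraction $\M_a/S$ when
\[
\rk_a(S)<\rk_a(S\cup i)=\rk_a(S\cup j)=\rk_a(S\cup i\cup j).
\]
For $A\subseteq[\ell]$ and $i,j\notin S$, write $i\sim_A j$ if $i=j$ or if $i,j$ are parallel in $\M_a/S$ for some $a\in A$.

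\begin{lemma}\label{LemmaTransitive}
For every $A\subseteq[\ell]$, the relation $\sim_A$ is an equivalence relation on $[n]\setminus S$.
\end{lemma}

\begin{proof}
Let $i,j,k$ be distinct, with $i,j$ parallel in $\M_a/S$ and $j,k$ parallel in $\M_b/S$, where $a,b\in A$. By symmetry we may assume $a\le b$. The sets $S\cup j$, $S\cup k$, and $S\cup j\cup k$ have equal ranks in $\M_b$, so by \eqref{Quotient} they have equal ranks in $\M_a$. Since $\rk_a(S)<\rk_a(S\cup j)$, the elements $j,k$ are parallel in $\M_a/S$. Parallelism within one matroid is transitive, so $i\sim_A k$.
\end{proof}

\section{The random partition of a flag matroid}\label{SectionPartition}

Fix a flag matroid $\mathscr{M}=(\M_1,\ldots,\M_\ell)$ on $[n]$ and parameters $q=(q_1,\ldots,q_\ell)\in(0,1]^\ell$.

\begin{definition}
The \emph{homogeneous multivariate Tutte polynomial} of $\mathscr{M}$ is
\[
\Z_{q,\mathscr{M}}\coloneqq\sum_{S\subseteq[n]}c(S)\,w_0^{n-|S|}w^S,\quad\text{where}\quad c(S)\coloneqq\prod_{a=1}^\ell q_a^{-\rk_a(S)}.
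\]
\end{definition}

For $S\subseteq[n]$ and distinct $i,j\notin S$, put
\[
\delta_S(i,j)\coloneqq\frac{c(S)\,c(S\cup i\cup j)}{c(S\cup i)\,c(S\cup j)}.
\]

\begin{lemma}\label{LemmaPartition}
For every $S\subseteq[n]$ there is a random partition of $[n]\setminus S$ with the following properties.
\begin{enumerate}[(1)]
\item Distinct elements $i,j$ lie in different blocks with probability $\delta_S(i,j)$.
\item With positive probability, all blocks are singletons.
\end{enumerate}
\end{lemma}

\begin{proof}
Form $A\subseteq[\ell]$ by omitting each $a$ independently with probability $q_a$, and take the classes of $\sim_A$. The exponent of $q_a$ in $\delta_S(i,j)$ is
\[
\rk_a(S\cup i)+\rk_a(S\cup j)-\rk_a(S)-\rk_a(S\cup i\cup j),
\]
which is $1$ if $i,j$ are parallel in $\M_a/S$ and $0$ otherwise. So $\delta_S(i,j)$ is the probability that $A$ omits every $a$ for which $i,j$ are parallel in $\M_a/S$. This is (1). For (2), note that $A$ is empty with probability $q_1\cdots q_\ell$.
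\end{proof}

\section{The Lorentzian property}\label{SectionLorentzian}

\subsection{}

Let $e_0,\ldots,e_n$ be the standard basis of $\mathbb{R}^{n+1}$. For $\alpha=(\alpha_0,\ldots,\alpha_n)\in\mathbb{N}^{n+1}$ we use the usual multi-index notation $|\alpha|$, $\alpha!$, $w^\alpha$, and $\partial^\alpha$.

\begin{definition}[{\cite[Definition 2.1]{BH20}}]
A form $h$ of degree $d$ in $w_0,\ldots,w_n$ is \emph{strictly Lorentzian} if every monomial of degree $d$ has a positive coefficient in $h$, and the Hessian of $\partial^\beta h$ has signature $(+,-,\ldots,-)$ whenever $|\beta|=d-2$. It is \emph{Lorentzian} if it is a limit of strictly Lorentzian forms.
\end{definition}

A quadratic form has this signature as soon as it takes a positive value and is negative definite on some hyperplane.

\subsection{}

The following is \cite[Theorem 4.4]{EH20}.

\begin{theorem}\label{MainTheorem}
For every flag matroid $\mathscr{M}$ with $\ell$ constituents and every $q\in(0,1]^\ell$, the polynomial $\Z_{q,\mathscr{M}}$ is Lorentzian.
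\end{theorem}

\begin{proof}
For $\alpha\in\mathbb{N}^{n+1}$, let $S_\alpha=\{i\in[n]:\alpha_i>0\}$. Define
\begin{equation}\label{Deformation}
h_{s,t}\coloneqq\sum_{|\alpha|=n}(n-|S_\alpha|)!\;c(S_\alpha)\;s^{\binom{\alpha_0}2}\,t^{\binom{\alpha_1}2+\cdots+\binom{\alpha_n}2}\;\frac{w^\alpha}{\alpha!}.
\end{equation}
At $t=0$ only the terms with $\alpha_1,\ldots,\alpha_n\le1$ survive, and for these $\alpha!=(n-|S_\alpha|)!$. Hence $h_{1,0}=\Z_{q,\mathscr{M}}$. It suffices to show that, for fixed $0<s<1$, the form $h_{s,t}$ is strictly Lorentzian for all sufficiently small $t>0$. Its coefficients are positive, so it remains to examine $\partial^\beta h_{s,t}$ for each of the finitely many $\beta$ with $|\beta|=n-2$.

Fix $\beta$, and put
\[
S=S_\beta,\qquad R=\{0\}\cup S,\qquad T=[n]\setminus S,\qquad m=|T|\ge2.
\]
Write $t_0=s$ and $t_1=\cdots=t_n=t$. Since $\binom{k+1}2=\binom k2+k$, the $(i,j)$ entry of the Hessian of $\partial^\beta h_{s,t}$ is
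\[
\lambda\;t_i^{\beta_i}\,t_j^{\beta_j}\,t_i^{[i=j]}\;(m-|U|)!\;c(S\cup U),\quad\text{where}\quad U=\{i,j\}\cap T,\quad\lambda=\prod_{k=0}^n t_k^{\binom{\beta_k}2},
\]
and $[i=j]$ is $1$ if $i=j$ and $0$ otherwise. Divide the matrix by $\lambda\,(m-2)!\,c(S)$. Then multiply row and column $i$ by $t_i^{-\beta_i}$ if $i\in R$, and by $c(S)/c(S\cup i)$ if $i\in T$. The signature is unchanged, and the off-diagonal and diagonal entries become
\[
H_{ij}=\begin{cases}m(m-1)&\text{if $i,j\in R$,}\\ m-1&\text{if $i\in R$, $j\in T$,}\\ \delta_S(i,j)&\text{if $i,j\in T$,}\end{cases}
\qquad
H_{ii}=\begin{cases}t_i\,m(m-1)&\text{if $i\in R$,}\\[2pt] t\,(m-1)\dfrac{c(S)}{c(S\cup i)}&\text{if $i\in T$.}\end{cases}
\]
The quadratic form $Q_t(x)=\sum_{i,j}H_{ij}x_ix_j$ extends continuously to $t=0$. With $u=\sum_{i\in R}x_i$ and $v=\sum_{i\in T}x_i$, we have
\[
Q_0=m(m-1)u^2+2(m-1)uv+\sum_{\substack{i,j\in T\\ i\ne j}}\delta_S(i,j)\,x_ix_j-m(m-1)\Big((1-s)x_0^2+\sum_{i\in S}x_i^2\Big).
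\]

Let $P_1,\ldots,P_m$ be the blocks of the random partition of $T$ from Lemma \ref{LemmaPartition}, with empty blocks added to bring their number to $m$, and set
\[
y_a=u+\sum_{i\in P_a}x_i\quad\text{for $a=1,\ldots,m$.}
\]
Expanding the products and using property (1), we see that the first three terms of $Q_0$ add up to the expectation of $\sum_{a\ne b}y_ay_b$. Since $y_1+\cdots+y_m=mu+v$ for every partition, this gives
\begin{equation}\label{Squares}
(mu+v)^2-Q_0=\mathbb{E}\big[y_1^2+\cdots+y_m^2\big]+m(m-1)\Big((1-s)x_0^2+\sum_{i\in S}x_i^2\Big).
\end{equation}
The right side is positive definite. Indeed, if it vanishes, then $x_i=0$ for $i\in R$, so $u=0$, and property (2) then forces $x_i=0$ for $i\in T$. Therefore $(mu+v)^2-Q_t$ is positive definite for all small $t>0$. For these $t$, the form $Q_t$ is negative definite on the hyperplane $mu+v=0$ and positive at $e_0$, so its signature is $(+,-,\ldots,-)$.
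\end{proof}

\begin{example}
If $n=2$ and all $q_a=1$, then $\Z_{q,\mathscr{M}}=(w_0+w_1)(w_0+w_2)$ and
\[
h_{s,t}=s\,w_0^2+w_0w_1+w_0w_2+w_1w_2+\tfrac t2\,(w_1^2+w_2^2).
\]
The Hessian has determinant $2(1-t)(1-s-st)$, which must be positive for the signature to be $(+,-,-)$. This shows why $t$ is chosen small in terms of $1-s$.
\end{example}

\begin{remark}
A reader who grants \cite[Theorem 2.25]{BH20} can skip the deformation. That theorem says that a form with nonnegative coefficients and $\M$-convex support is Lorentzian if each of its quadratic derivatives has at most one positive eigenvalue. The support of $\Z_{q,\mathscr{M}}$ is that of $\prod_i(w_0+w_i)$, which is $\M$-convex. Each nonzero quadratic derivative is, after rescaling, $(mu+v)^2-\mathbb{E}[y_1^2+\cdots+y_m^2]$ with $u=x_0$.
\end{remark}

\subsection{}

We turn to the statements in the introduction.

\begin{proof}[Proof of Theorem \ref{TheoremLorentzian}]
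The polynomial $\Z_{p,q,f}$ is the homogeneous multivariate Tutte polynomial of $(f^{-1}(\N),\M)$ with parameters $(q,p)$.
\end{proof}

\begin{corollary}\label{CorollaryBases}
For every morphism $f$, the form $\mathrm{B}_f\coloneqq\sum_{S\in\mathscr{B}(f)}w_0^{n-|S|}w^S$ is Lorentzian.
\end{corollary}

\begin{proof}
Multiplying a form or its variables by positive constants does not affect the signatures in the definition. So $q^{\rk_\N(F)}\,\Z_{q,q,f}(w_0,qw_1,\ldots,qw_n)$ is Lorentzian for $0<q\le1$. Its coefficient of $w_0^{n-|S|}w^S$ is $q$ raised to the power
\[
\big(|S|-\rk_\M(S)\big)+\big(\rk_\N(F)-\rk_\N(f(S))\big).
\]
This exponent is nonnegative, and it is zero exactly when $S\in\mathscr{B}(f)$. Let $q\to0$.
\end{proof}

Theorems \ref{Continuous} and \ref{Discrete} now follow from a standard inequality. For completeness we include its proof, which is the argument of \cite[Lemmas 3.3 and 3.4]{ALOV24} in the easy case of positive coefficients. Let $D_x$ denote the derivative in the direction $x$.

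\begin{lemma}\label{LemmaMixed}
Let $h$ be Lorentzian of degree $d\ge2$, let $u,v_1,\ldots,v_{d-2}$ be nonnegative vectors, and put $\langle x,y\rangle=D_xD_yD_{v_1}\cdots D_{v_{d-2}}h$. Then
\[
\langle u,x\rangle^2\ge\langle u,u\rangle\langle x,x\rangle\quad\text{for all $x\in\mathbb{R}^{n+1}$.}
\]
\end{lemma}

\begin{proof}
By continuity, assume that $h$ is strictly Lorentzian and that $u$ and the $v_k$ are nonzero. Then $\langle u,u\rangle>0$, and it suffices to show that $\langle\cdot,\cdot\rangle$ has signature $(+,-,\ldots,-)$. This holds by definition when the $v_k$ are positive multiples of coordinate vectors.

To pass to general $v_k$, one $k$ at a time, we need only the following fact. Let $g$ be a cubic form with positive coefficients, and let $v,v'$ be nonzero nonnegative vectors. If $D_vg$ and $D_{v'}g$ have signature $(+,-,\ldots,-)$, then so does $D_{v+v'}g$. To see this, consider the hyperplane $\{x:D_xD_vD_{v'}g=0\}$. It is the orthogonal complement of $v'$ with respect to $D_vg$, and of $v$ with respect to $D_{v'}g$. As $D_vg(v')>0$ and $D_{v'}g(v)>0$, both forms are negative definite on it. So is their sum, which also takes positive values.
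\end{proof}

\begin{proof}[Proofs of Theorems \ref{Continuous} and \ref{Discrete}]
Let $h$ be $\mathrm{B}_f$ or one of its iterated partial derivatives, and suppose that $h$ is nonzero of degree $d$. By Corollary \ref{CorollaryBases} and the definition, $h$ is Lorentzian. It is clearly log-concave if $d\le1$. If $d\ge2$, apply Lemma \ref{LemmaMixed} with $u$ and all $v_k$ equal to a positive vector $w$. By Euler's formula, the result is
\[
h(w)\,D_x^2h(w)\le\Big(1-\frac1d\Big)\big(D_xh(w)\big)^2,
\]
so $D_x^2\log h\le0$ on the positive orthant. Setting $w_0=1$ gives Theorem \ref{Continuous}.

For Theorem \ref{Discrete}, take $h=\mathrm{B}_f$, $u=e_0$, and $x=e_1+\cdots+e_n$, so that
\[
D_x^{\,j}D_u^{\,n-j}h=j!\,(n-j)!\;\mathrm{b}_j\quad\text{for $0\le j\le n$.}
\]
Apply Lemma \ref{LemmaMixed} to the list consisting of $k-1$ copies of $x$ and $n-k-1$ copies of $u$, and divide by $(n!)^2$.
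\end{proof}

\section{Problems}\label{SectionProblems}

Call a function $c:2^{[n]}\to\mathbb{R}_{>0}$ \emph{admissible} if the conclusion of Lemma \ref{LemmaPartition} holds for it. The proof of Theorem \ref{MainTheorem} uses nothing else about $c$, so $\sum_Sc(S)\,w_0^{n-|S|}w^S$ is Lorentzian for every admissible $c$. Which functions are admissible?

One further family is the following. As in \cite[Section 5]{EH20}, a function $\nu:2^{[n]}\to\mathbb{R}$ is \emph{$\M^\natural$-concave} if it is submodular and, for every $S$ and all distinct $i,j,k\notin S$, the largest of the three sums of the form $\nu(S\cup i\cup j)+\nu(S\cup k)$ occurs at least twice.

\begin{proposition}\label{PropositionConcave}
If $\nu$ is $\M^\natural$-concave and $0<p\le1$, then $c=p^{-\nu}$ is admissible.
\end{proposition}

\begin{proof}
Submodularity gives $0<\delta_S(i,j)\le1$. Moreover, $\delta_S(i,j)$ equals $p^{-\nu(S\cup i\cup j)-\nu(S\cup k)}$ times a positive factor symmetric in $i,j,k$. Hence
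\[
\delta_S(i,k)\le\max\{\delta_S(i,j),\delta_S(j,k)\}.
\]
Choose $\tau$ uniformly in $[0,1]$, and put distinct $i,j$ in the same block when $\delta_S(i,j)\le\tau$. The displayed inequality makes this a partition. It separates $i$ and $j$ with probability $\delta_S(i,j)$, and it consists of singletons when $\tau$ is small.
\end{proof}

The ultrametric in this proof is the one used in \cite{ACD26}, and describing an ultrametric by its nested partitions is classical \cite{Joh67}. Proposition \ref{PropositionConcave} thus gives a short proof of the Lorentzian property in \cite[Theorem 1.5]{ACD26} for real-valued $\nu$. That theorem also allows the value $-\infty$, which we have not treated. It would be interesting to know which other Lorentzian polynomials of this shape have admissible coefficients.

\end{document}
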